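\documentclass[10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\eal}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\Jr}{J_{\mathrm r}}
\newcommand{\Jm}{J_{\mathrm m}}

\newtheorem{ut}{Theorem}
\newtheorem{upo}[ut]{Observation}
\newtheorem{up}[ut]{Proposition}
\newtheorem{lemma}[ut]{Lemma}
\newtheorem{uc}[ut]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{ur}{Remark}

\begin{document}

\title[Zero-dimensional radial Julia sets]{Zero-dimensional radial Julia sets in the Eremenko--Lyubich class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F10, 30D05, 54F45}
\keywords{radial Julia set, meandering set, Eremenko--Lyubich class, spider's web, zero-dimensional}

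\begin{abstract}
For a class of entire functions that includes all hyperbolic functions of any order, we prove that the non-escaping part of the Julia set is zero-dimensional if and only if no periodic Fatou component is bounded and no asymptotic value lies in the Julia set. In finite order the meandering set is then homeomorphic to the irrationals, provided it contains no singular value. This extends a theorem of David Lipham on exponential maps and answers a question of Lasse Rempe about spiders' webs. We also prove that the radial Julia set of $e^z+a$ is zero-dimensional whenever $a$ escapes, for instance when $a=0$, but is one-dimensional for a generic parameter in the bifurcation locus.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function, with Fatou set $F(f)$, Julia set $J(f)$ and \textit{escaping set} $I(f)=\{z:f^n(z)\to\infty\}$. We study the three nested sets
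$$\Jr(f)\subset J(f)\setminus I(f)\subset \Jm(f).$$
The \textit{radial Julia set} $\Jr(f)$ consists of the points at which the iterates magnify arbitrarily small neighborhoods univalently to a definite size. The \textit{meandering set} $\Jm(f)$ is what remains of $J(f)$ when the fast escaping set $A(f)$ is removed. These sets have empty interior, so each has topological dimension $0$ or $1$, and we ask which. Recall that a space is
\begin{itemize}
\item \textit{totally separated} if its clopen subsets separate points; and
\item \textit{zero-dimensional} if its clopen subsets form a base.
\end{itemize}
The second property is strictly stronger than the first.

For $f_a(z)=e^z+a$ with $a\in F(f_a)$, Evdoridou and Rempe \cite{ER} showed that $\Jm(f_a)\cup\{\infty\}$ is totally separated. Lipham \cite{Lip} improved this to zero-dimensionality, and deduced that $\Jm(f_a)$ is homeomorphic to the space $\mathbb P$ of irrationals. Evdoridou and Sixsmith \cite{ES} obtained total separation for disjoint-type functions of finite order, and for some of infinite order whose tracts are well behaved. They also pointed out that bounded Fatou components are an obstruction. Sixsmith \cite{Six} found a second obstruction, namely a logarithmic asymptotic value in the Julia set. The positive results all rely on a description of $J(f)$ as a union of curves with endpoints. In general there is no such description: even for disjoint type, the non-escaping points of a single component of $J(f)$ may form a Cantor set, or be dense in that component \cite[Theorem 2.3]{Rem16}.

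We prove that these two obstructions are the only ones for the functions that we call \textit{tame}. Roughly, each singular value of a tame function either is attracted to a cycle or escapes along a curve; see Section 2.2. Every hyperbolic function is tame, whatever its order of growth, and so is $f_a$ for $a\in F(f_a)$. Theorem \ref{main} says the following.
\begin{quote}
\textit{If $f$ is tame, then $J(f)\setminus I(f)$ is zero-dimensional if and only if $f$ has no bounded periodic Fatou component and no asymptotic value in $J(f)$. If in addition $f$ has finite order and no singular value in $\Jm(f)$, then the same condition is equivalent to $\Jm(f)\simeq\mathbb P$.}
\end{quote}
In particular, every disjoint-type function has a zero-dimensional radial Julia set.

The theorem also covers functions with $J(f)=\C$. Rempe \cite{Rem24} proved that $A(\cosh)$ is a spider's web, and asked whether a hypothesis on the landing of rays can be dropped from the general form of his result. We show that it can, and that the complement of $A(f)$ is then homeomorphic to $\mathbb P$ (Corollary \ref{web}). Our method further shows that $I(f)\setminus A(f)$ is zero-dimensional for every function of finite order with bounded singular set (Corollary \ref{slow}). This settles a question left open in \cite{ER}.

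When $a\in J(f_a)$, Sixsmith's theorem makes $J(f_a)\setminus I(f_a)$ and $\Jm(f_a)$ one-dimensional. The radial Julia set behaves differently. We prove that $\Jr(f_a)$ is zero-dimensional for every $a\in I(f_a)$ (Theorem \ref{esc}). This includes $e^z$, whose Julia set is the plane. Escaping parameters are dense in the bifurcation locus, and yet $\Jr(f_a)$ is one-dimensional for a generic parameter there (Theorem \ref{one}). We do not obtain a criterion for $\Jr(f_a)$ that covers every parameter whose singular orbit is unbounded but not escaping.

\subsection*{Structure of the paper}
Section 2 contains definitions and quoted results. In Section 3 we estimate inverse branches, and in Section 4 we use the estimates to build neighborhoods with prescribed boundaries. Section 5 gives the theorem on tame functions and its corollaries. Section 6 treats the exponential family.

\section{Formal definitions}

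Throughout, $f$ is a transcendental entire function, $D(z,r)$ is an open Euclidean disc, and $D_r=D(0,r)$. We refer to \cite{Ber,Mil} for the classification of Fatou components, the blowing-up property of $J(f)$, and petals. Petals are always taken so wide that a parabolic point, together with its attracting and repelling petals, forms a neighborhood of that point.

\subsection{Definitions of $\Jr(f)$ and $\Jm(f)$}
Let $S(f)$ be the closure of the set of finite critical and asymptotic values, and let $P(f)$ be the closure of its forward orbit. The \textit{Eremenko--Lyubich class} $\B$ consists of those $f$ with $S(f)$ bounded. For $f\in\B$ we have $I(f)\subset J(f)$ \cite{EL}.

A point $z\in J(f)$ belongs to $\Jr(f)$ if, for some $\delta>0$ and infinitely many $n$, the iterate $f^n$ maps a neighborhood of $z$ conformally onto the spherical disc of radius $\delta$ about $f^n(z)$. These points $f^n(z)$ stay bounded, because $f$ omits $\infty$. By Koebe's theorem and the blowing-up property, the pullbacks of the discs of radius $\delta/2$ shrink to $z$. We have $f(\Jr(f))\subset\Jr(f)$, and a point of $J(f)$ is radial if its orbit has a finite accumulation point outside $P(f)$.

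Let $M(r)=\max_{|z|=r}|f(z)|$, and fix $R$ with $M(r)>r$ for $r\geq R$. Then $z\in A(f)$ means that for some $k$ we have $|f^{k+n}(z)|\geq M^n(R)$ for all $n$. This does not depend on $R$, and $A(f)\cap J(f)$ is dense in $J(f)$; see \cite{RiS}. We put $\Jm(f)=J(f)\setminus A(f)$. The function $f$ has \textit{finite order} if $\log\log M(r)=O(\log r)$.

\subsection{Definition of tame functions}
A \textit{tail} is an arc from a point of $\C$ to $\infty$. We call $f\in\B$ \textit{tame} if
\begin{enumerate}[label=(T\arabic*)]
\item $S(f)\cap F(f)$ is compact and is contained in attracting or parabolic basins;
\item $S(f)\cap J(f)$ is finite, and each point of its forward orbit (including the set itself) is the starting point of a tail in $I(f)$; and
\item the local degree of $f$ is bounded on $J(f)$.
\end{enumerate}
Conditions (T2) and (T3) hold automatically if $S(f)\subset F(f)$. So all \textit{hyperbolic} functions are tame; these are the $f\in\B$ with $S(f)$ contained in attracting basins. A hyperbolic function has \textit{disjoint type} if $F(f)$ is connected.

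For tame $f$, the set $P(f)$ consists of finitely many escaping orbits and a compact set which meets $J(f)$ in the finite set $\Pi$ of parabolic periodic points. Hence there are no Siegel discs, and every periodic Fatou component is attracting or parabolic. We also note the following.
\begin{equation}\label{exit}
\parbox{.85\textwidth}{An orbit that accumulates on $\Pi$ without converging to a cycle has a finite accumulation point outside $\Pi$.}
\end{equation}
Indeed, such an orbit leaves a fixed small neighborhood of $\Pi$ infinitely often, and the exit points accumulate outside $\Pi$.

\subsection{Measuring sets and paths}
The \textit{size} of a set is its diameter in the metric $|dz|/\max\{1,|z|\}$. For a path $\gamma$ in $\C\setminus\{0\}$, let $\ell(\gamma)$ be the Euclidean diameter of a continuous branch of $\log\gamma$. For any path $\gamma$, let $\ell_R(\gamma)$ be the supremum of $\ell$ over its subpaths in $\{|z|\geq R\}$, or $0$ if there are none. We write $f\gamma$ for $f\circ\gamma$. A path \textit{crosses} a closed annulus or strip if it lies in that set and joins its two boundary components.

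\subsection{Quoted results}
\begin{enumerate}[label=(Q\arabic*)]
\item If $f\in\B$ has finite order, then every $z\in I(f)$ is the starting point of a tail in $A(f)\cup\{z\}$; see \cite[Theorem 1.2]{RRRS} and \cite[Theorem 1.2]{RRS}.
\item If $f\in\B$ has finite order and $R$ is large, then on each component of $\{|f|>R\}$ a continuous argument satisfies $\arg z=O(\log|z|)$ as $z\to\infty$ \cite[Section 5]{RRRS}.
\item Let $BU(f)$ be the set of points whose orbits are neither bounded nor escaping. If $f$ has a logarithmic asymptotic value in $J(f)$, then $BU(f)\cup\{\infty\}$ is connected \cite[Theorem 1.3]{Six}. An asymptotic value is logarithmic whenever it is isolated in $S(f)$.
\item A separable metric space is zero-dimensional if it is a countable union of closed zero-dimensional subspaces, or if it is obtained from a zero-dimensional space by adding one point \cite[Section 1.3]{Eng}.
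\end{enumerate}

\section{Geometry of inverse branches}

\textit{In this section $f\in\B$, and $R_0>1$ is so large that $S(f)\cup\{f(0)\}\subset D_{R_0/e}$.}

\subsection{A single step}
On the half-plane $\eal\xi>\log R_0-1$, each holomorphic solution $\phi$ of $f(e^{\phi(\xi)})=e^\xi$ satisfies the estimate of Eremenko and Lyubich \cite[Lemma 1]{EL}:
\begin{equation}\label{EL}
|\phi'(\xi)|\leq\frac{4\pi}{\eal\xi-\log R_0+1}.
\end{equation}
In particular $|\phi'|\leq 1/2$ where $\eal\xi\geq\log R_1$, with $R_1=e^{8\pi}R_0$. Two points of a half-plane at distance $d$ from each other, and at least $h$ from the boundary, have hyperbolic distance at most $2\log(1+d/h)$. So \eqref{EL} gives:

\begin{upo}\label{obs}
If $|f|\geq r\geq R_0$ on a path $\gamma$, then
$$\ell(\gamma)\leq 8\pi\log\Big(1+\frac{\ell(f\gamma)}{1+\log(r/R_0)}\Big).$$
\end{upo}

Call $w\in\C$ \textit{mild} if $w\notin S(f)$, or if $w$ is an isolated point of $S(f)$ which is not an asymptotic value and whose preimages have bounded local degree.

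\begin{up}\label{step}
Let $Q$ be a compact set of mild points and let $\varepsilon>0$. There exists $\delta>0$ such that a connected set $E$ has size at most $\varepsilon$ whenever $f(E)$ meets $Q$ and has spherical diameter at most $\delta$.
\end{up}

\begin{proof}
For $w\in Q$ there exist $\rho>0$ and $d$ such that each component of $f^{-1}(D(w,\rho))$ is the image of a univalent map $h$ on $D_1$ with $f(h(\zeta))=w+\rho\zeta^k$ and $k\leq d$. At most one component contains $0$. For the others, Koebe's theorem gives $|h'(\zeta)|\leq 4|h(\zeta)|/(1-|\zeta|)$. Hence the maps $h$ are uniformly Lipschitz on $\{|\zeta|^d\leq1/2\}$, with respect to the metric that defines size. This proves the claim for sets with $f(E)\subset D(w,\rho/2)$. Compactness of $Q$ finishes the proof.
\end{proof}

\subsection{Fences}
A \textit{fence} for $f$ is a closed set $\Gamma\supset S(f)$ such that $\Gamma\cup\{\infty\}$ is a locally connected continuum, $W=\C\setminus\Gamma$ is a domain, and every point of $\overline W$ is mild. Then $W$ is simply connected, and $f$ maps each component of $f^{-1}(W)$ conformally onto $W$.

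\begin{up}\label{master}
Let $\Gamma$ be a fence, and let $R_0$ be sufficiently large. For each $R\geq R_0$ there is a constant $C(R)$ such that every path $\gamma$ in $\{|z|\geq R_0\}$ with $f\gamma\cap\Gamma=\varnothing$ satisfies
$$\ell(\gamma)\leq C(R)+16\pi\log(1+\ell_R(f\gamma)).$$
\end{up}

\begin{proof}
Fix two discs in different components of $f^{-1}(W)$, and assume that $R_0$ is at least twice the modulus of each center. The component $V$ of $f^{-1}(W)$ containing $\gamma$ misses one of the discs, say the one with center $b$. So $\log(z-b)$ has a branch on $V$, which is within $1$ of a branch of $\log z$ along $\gamma$. There exists $\varepsilon>0$, depending only on the two discs, such that $\log(z-b)$ varies by at most $1$ along any path in $V$ of size at most $\varepsilon$.

By Carath\'eodory's theorem, a Riemann map $\psi:D_1\to W$ extends continuously to $\overline{D_1}$ with values in the sphere. Let $H$ be the convex hull of $\psi^{-1}(\overline{D_R})$. Taking the hull adds no points of the unit circle, so $Q=\psi(H)$ is a compact subset of $\overline W$. By uniform continuity and Proposition \ref{step}, there is an integer $m$, independent of $V$, with the following property. If a segment in $H\cap D_1$ is cut into $m$ equal pieces, then $(f|_V)^{-1}\circ\psi$ maps each piece to a path of size at most $\varepsilon$. Thus the points of $\log\gamma$ at which $|f\gamma|\leq R$ form a set of diameter at most $C(R):=m+2$.

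If this set is non-empty, then by Observation \ref{obs} every point of $\log\gamma$ is within $8\pi\log(1+\ell_R(f\gamma))$ of it. If it is empty, then Observation \ref{obs} applies to all of $\gamma$.
\end{proof}

\subsection{Many steps}
\textit{For the rest of the section, $f$ is tame and has no asymptotic value in $J(f)$.} Then every point outside $S(f)\cap F(f)$ is mild. We need a version of the classical shrinking lemma. A \textit{patch} at a point $w\notin\Pi$ is a disc centered at $w$. A patch at $w\in\Pi$ is the union of $\{w\}$ and one repelling petal for each repelling direction. Every patch is connected and contains all points of $J(f)$ near $w$.

\begin{up}\label{shrink}
Let $w\notin P(f)\cap F(f)$ and $\varepsilon>0$. There is a patch $N$ at $w$ such that the components of $f^{-m}(N)$, $m\geq0$, have spherical diameters less than $\varepsilon$, and these diameters tend to $0$ uniformly as $m\to\infty$.
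\end{up}

\begin{proof}
Suppose $w\notin\Pi$. Take a disc $D$ about $w$ which meets $P(f)$ at most in $w$ and misses some cycle of period at least $2$. An orbit in $J(f)$ passes through each singular value at most once. So by (T2) and (T3) there exists $d$ such that each component of each $f^{-m}(D)$ is the image of a fixed disc under a holomorphic map $g$ with $f^m(g(\zeta))=w+\zeta^d$. These maps omit the cycle and hence form a normal family. A non-constant limit with $m\to\infty$ would give a non-constant limit of iterates of $f$ on an open set, and therefore a Siegel disc. So all such limits are constant, and any small enough disc $N$ will do.

Now suppose $w\in\Pi$, and let $D$ be a union of small discs about the points of its cycle. By the description of $P(f)$ in Section 2.2, the components of $f^{-1}(D)$ that miss the cycle also miss $P(f)$. So the inverse branches that leave the cycle at the first step are defined on whole components of $D$. As before, they form a normal family whose limits as $m\to\infty$ are constant. If the patch $N$ is small, then its pullbacks along the cycle stay close to the cycle and converge to it uniformly. Every other component of $f^{-m}(N)$ is the image of one of these pullbacks under a branch that leaves the cycle at once. The claim follows.
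\end{proof}

The main point of the next proposition is that an unbounded basin contains a tail. For hyperbolic functions this is due to Bergweiler, Fagella and Rempe \cite{BFR}, and their methods were extended in \cite{ARS,PS}. We give a proof for tame functions.

\begin{up}\label{fence}
If no periodic Fatou component is bounded, then $f$ has a fence in $F(f)\cup I(f)$. If also $f$ has finite order and $S(f)\cap J(f)\subset A(f)$, then it has a fence in $F(f)\cup A(f)$.
\end{up}

\begin{proof}
Let $U$ be a Fatou component of period $q$ which contains no tail, and let $h=f^q$. We show that $U$ is bounded.

Choose a closed Jordan region $\Delta\subset U$ with $S(h)\cap U$ in its interior. A component of $h^{-1}(\partial\Delta)$ in $U$ contains no tail, so it is a Jordan curve. Its interior is mapped properly into $\Delta$, and the adjacent component of $h^{-1}(U\setminus\Delta)$ covers the annulus $U\setminus\Delta$ with finite degree. Together with the curve these two sets fill $U$, so $h:U\to U$ is proper. Thus $h|_U$ is conjugate to a finite Blaschke product. Its Julia set is the unit circle, since $U$ is an attracting or parabolic basin. In this model $P(f)\cap U$ lies in a forward invariant closed disc or horodisc. Hence some $b\in U$ can be joined to each of its $h$-preimages in $U$ by a path in $U\setminus P(f)$. Call these the \textit{initial paths}.

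Choose a forward invariant open set $O\subset F(f)$ which contains $P(f)\cap F(f)$ and attracting petals in all attracting directions, and which misses the initial paths. Put $Z=\C\setminus O$, so that $f^{-1}(Z)\subset Z$. We claim that there exist $\eta>0$ and $n_0$ such that
\begin{equation}\label{half}
\parbox{.85\textwidth}{if $n\geq n_0$ and $f^n\gamma$ is a path in $Z$ of size at most $\eta$, then $\gamma$ has size at most $\eta/2$.}
\end{equation}
Let $Q=Z\cap\overline{D_{R_1}}$, and take $\delta$ from Proposition \ref{step} with $\varepsilon=1$. By Proposition \ref{shrink} and compactness, there are $\eta\in(0,1]$ and finitely many patches, all of whose pullbacks have spherical diameter less than $\delta$, such that each subset of $Z$ of size at most $\eta$ that meets $Q$ lies in one of the patches. By \eqref{EL}, lifting a path of size at most $1$ outside $\overline{D_{R_1}}$ at least halves its size.

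So if none of $f\gamma,\dots,f^n\gamma$ meets $Q$, then $\gamma$ has size at most $2^{-n}$. Otherwise let $f^j\gamma$ and $f^k\gamma$ be the first and the last that do. Then $f^k\gamma$ has size at most $2^{k-n}\eta$ and lies in one of the patches. Hence $f^{j-1}\gamma$ has size $s\leq1$, and $\gamma$ has size at most $2^{1-j}s$. This is small if $j$ is large. If instead $n-j$ is large, then either $k-j$ is large, or $k-j$ is bounded and $f^k\gamma$ is very small. In both cases $f^j\gamma$ has small spherical diameter, and so $s$ is small by Proposition \ref{step}. This proves \eqref{half}.

Each point of $h^{-n}(b)\cap U$ is joined to $b$ in $U$ by a concatenation $\sigma_0\sigma_1\cdots\sigma_{n-1}$ starting at $b$, where each $h^j\sigma_j$ is an initial path. Let $m_n$ be the least integer such that every such concatenation splits into at most $m_n$ subpaths of size at most $\eta$. By \eqref{half}, $m_n\leq m_{n_0}+\lceil m_{n-n_0}/2\rceil$. So $(m_n)$ is bounded, and all these paths lie in one large disc $D_R$. If $U$ were unbounded, then $\partial D_R$ would contain a crosscut of $U$. In the Blaschke model the preimages of $b$ accumulate on the whole unit circle, so they would lie on both sides of the crosscut. This is impossible, and so $U$ is bounded.

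Under our hypothesis, therefore, every periodic Fatou component contains a tail. By path lifting, so does every preimage component. In each of the finitely many Fatou components that meet $S(f)$, take a closed Jordan region with the singular values of that component in its interior, and attach a tail to it within the component. Then add a tail in $I(f)$ from each point of $S(f)\cap J(f)$ in turn, stopping it when it first meets the set already built. The result is a fence. In finite order we use the tails given by (Q1).
\end{proof}

\section{Key lemmas}

A closed set $X\subset\C$ is a \textit{barrier} if there exist $R,L>0$ such that $X$ meets every path $\gamma$ in $\{|z|\geq R\}$ with $\ell(\gamma)\geq L$. The barrier below consists of points that either escape at a prescribed rate or fall into a fixed set. Sets of this kind were introduced by Evdoridou \cite{Evd} and used in \cite{ER,ES}.

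\begin{lemma}\label{barrier}
Let $f\in\B$ have a fence $\Gamma$. There is a barrier $X$ such that every point of $X$ whose orbit misses $\Gamma$ belongs to $I(f)$. If $f$ has finite order, then $I(f)$ can be replaced by $A(f)$.
\end{lemma}

\begin{proof}
Say that a path has \textit{level} $0$ if it lies in $\{|z|\geq R_0\}$ and has $\ell\geq L$. We will choose $L$ and $\rho_n\to\infty$, and define paths of level $n\geq1$ lying in $\{|z|\geq\rho_n\}$, so that
\begin{equation}\label{level}
\parbox{.85\textwidth}{if $\gamma$ has level $n$, and $f\gamma$ and $f^2\gamma$ miss $\Gamma$, then $f\gamma$ has a subpath of level $n+1$.}
\end{equation}
Given this, consider the closed set
$$X=\bigcap_{n\geq1}\Big(\{z:|f^n(z)|\geq\rho_n\}\cup\bigcup_{m=1}^{n+1}f^{-m}(\Gamma)\Big).$$
Suppose that a path $\gamma_0$ of level $0$ misses $X$, and that we have subpaths $\gamma_0\supset\dots\supset\gamma_n$ with $f^j\gamma_j$ of level $j$. A point of $\gamma_n$ mapped into $\Gamma$ by $f^{n+1}$ or $f^{n+2}$ would belong to $X$. So \eqref{level} provides $\gamma_{n+1}$. A point common to all the $\gamma_n$ lies in $X$, a contradiction. Hence $X$ is a barrier. It remains to arrange \eqref{level}.

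\textit{Arbitrary order.} Take $L\geq2C(R_0)$ so large that $16\pi\log(1+2t)<t/2$ for all $t\geq L$. Let $\rho_n\geq R_0$ tend to $\infty$ so slowly that $C(\rho_n)\leq2^{n-2}L$. A path has level $n$ if it lies in $\{|z|\geq\rho_n\}$ and has $\ell\geq2^nL$. For $\gamma$ as in \eqref{level}, Proposition \ref{master} gives $16\pi\log(1+\ell_{\rho_{n+1}}(f\gamma))\geq2^{n-1}L$. Therefore $\ell_{\rho_{n+1}}(f\gamma)>2^{n+1}L$, as required.

\textit{Finite order.} By (Q2), $f^{-1}(\Gamma)$ contains a tail on which $\arg z=O(\log|z|)$. Fix a large $r_1\geq R_0$. For $R>r_1$ this tail has a subarc crossing $\{r_1\leq|z|\leq R\}$. The logarithms of the subarc cut the corresponding vertical strip into pieces of height $O(\log R)$. So there exists $C_1$ such that
\begin{equation}\label{slope}
\ell(\alpha)\leq C_1\log R\quad\text{for every path }\alpha\subset\{r_1\leq|z|\leq R\}\setminus f^{-1}(\Gamma).
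\end{equation}
Choose $\mu>0$ with $\log\log M(r)\leq\mu\log r$ for large $r$. Put $\kappa=2+16\pi\mu$ and $\mathbb A(r)=\{r\leq|z|\leq r^\kappa\}$. For a large $r_2\geq r_1$ let $\rho_n=M^{n-1}(r_2)$. A path has level $n\geq1$ if it crosses $\mathbb A(r)$ for some $r\geq\rho_n$.

Let $\gamma$ be as in \eqref{level}. Suppose first that $n\geq1$ and that $\gamma$ crosses $\mathbb A(r)$. If $|f|\leq M(r)^\kappa$ on $\gamma$, then Proposition \ref{master} and \eqref{slope} give
$$(\kappa-1)\log r\leq C(r_1)+16\pi\log(1+C_1\kappa\log M(r))\leq(\kappa-2)\log r+O(1).$$
This is false when $r_2$ is large. Since $|f|\leq M(r)$ at one end of $\gamma$, some subpath of $f\gamma$ crosses $\mathbb A(M(r))$.

Now suppose that $n=0$, and let $r=\max\{r_2,\min_\gamma|f|\}$. If no subpath of $f\gamma$ crosses $\mathbb A(r)$, then $|f|<r^\kappa$ on $\gamma$. When $r=r_2$ we get $\ell(\gamma)\leq C(r_2^\kappa)$. When $r>r_2$, Observation \ref{obs} and \eqref{slope} give
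$$\ell(\gamma)\leq8\pi\log\Big(1+\frac{C_1\kappa\log r}{1+\log(r/R_0)}\Big),$$
which is bounded independently of $r$. So \eqref{level} holds if $L$ is large.
\end{proof}

Say that $z$ is \textit{enclosed} by a set $Y$ if $z$ has arbitrarily small open neighborhoods with boundary in $Y$. Passing to components, we may take the neighborhoods to be connected. If every point of $\C\setminus Y$ is enclosed by $Y$, then $\C\setminus Y$ is zero-dimensional. If $f(z)$ is enclosed by $Y$, then $z$ is enclosed by $f^{-1}(Y)$. As in \cite{Lip}, we will obtain small neighborhoods by pulling back large ones.

\begin{lemma}\label{escaping}
Let $f\in\B$, and let $Y$ be a set which contains a barrier and satisfies $f^{-1}(Y)\subset Y$. Then every bounded set lies in a bounded open set with boundary in $Y$, and every point of $I(f)$ is enclosed by $Y$.
\end{lemma}

\begin{proof}
Let $D\subset D'$ be concentric open discs, and suppose that a closed set $X$ meets every path crossing $\overline{D'}\setminus D$. Then the component of $\C\setminus(X\setminus D)$ containing $D$ lies in $D'$ and has its boundary in $X$. Applied to a barrier $X\subset Y$, with constants $R$ and $L$, this proves the first claim.

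Let $z\in I(f)$, and let $\xi_n$ be a logarithm of $f^n(z)$ for large $n$. Choose $m$ so that $\eal\xi_n\geq L+2+\log\max\{R,R_1\}$ for all $n\geq m$. By the same remark, $\xi_n$ has an open neighborhood in $D(\xi_n,L+1)$ whose boundary lies in $\exp^{-1}(X)$. By \eqref{EL} this pulls back to a neighborhood of $\xi_m$ in $D(\xi_m,2^{m-n}(L+1))$ with boundary in $\exp^{-1}(Y)$. Letting $n\to\infty$, we see that $f^m(z)$ is enclosed by $Y$. Hence so is $z$.
\end{proof}

\begin{lemma}\label{enclose}
Let $f$ and $Y$ be as in Lemma \ref{escaping}. Suppose that each point of $P(f)$ is joined to arbitrarily distant points by paths consisting of points enclosed by $Y$. Let $f^{n_i}(z)\to w\in\C$, and suppose that for some disc $D\ni w$ the components of $f^{-n_i}(D)$ containing $z$ shrink to $z$. Then $z$ is enclosed by $Y$.
\end{lemma}

\begin{proof}
If $w$ is enclosed, then we pull back a neighborhood of $w$ in $D$ with boundary in $Y$. So assume that $w$ is not enclosed. Take an open set $V_0$ with $w\in V_0\subset D_R$ and $\partial V_0\subset Y$. Call a domain \textit{suitable} if its boundary lies in $Y$ and its closure misses $w$. Every enclosed point lies in a suitable domain.

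Cover $P(f)\cap\overline{D_R}$ by finitely many suitable domains, each meeting $P(f)$. Join each of them to $\C\setminus\overline{D_R}$ by a path of enclosed points, and cover these paths by finitely many more suitable domains. Remove the closures of all these domains from $V_0$, and let $V$ be the component of $w$ in what remains. Then $\partial V\subset Y$, and $P(f)$ lies in the unbounded component of $\C\setminus\overline V$. So $\overline V$ has a simply connected neighborhood $\Omega$ disjoint from $P(f)$.

For large $i$, let $g_i$ be the branch of $f^{-n_i}$ on $\Omega$ taking $f^{n_i}(z)$ to $z$. These univalent maps tend to the constant $z$ near $w$. By Koebe's theorem they do so uniformly on $\overline V$. Thus the sets $g_i(V)$ are arbitrarily small neighborhoods of $z$ with boundary in $Y$.
\end{proof}

\section{Main results}

\begin{ut}\label{main}
For a tame function $f$ the following are equivalent:
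\begin{enumerate}[label=\textup{(\alph*)}]
\item $J(f)\setminus I(f)$ is zero-dimensional;
\item $f$ has no bounded periodic Fatou component and no asymptotic value in $J(f)$.
\end{enumerate}
If $f$ has finite order and $S(f)\cap\Jm(f)=\varnothing$, then they are also equivalent to:
\begin{enumerate}[label=\textup{(\alph*)},start=3]
\item $\Jm(f)\simeq\Jm(f)\cup\{\infty\}\simeq\mathbb P$.
\end{enumerate}
\end{ut}

\begin{proof}
Clearly (c) implies (a). Suppose that (b) fails. The boundary of a bounded periodic Fatou component is a non-degenerate continuum in $J(f)\setminus I(f)$. If instead there is an asymptotic value in $J(f)$, then $BU(f)$ is not zero-dimensional, by (Q3) and (Q4). Moreover $BU(f)\subset J(f)$. Indeed, a point of $BU(f)\cap F(f)$ would lie in a wandering domain. By \cite{BHKMT} the finite accumulation points of its orbit would be non-isolated points of $P(f)$ lying in $J(f)$, and hence points of $\Pi$. This contradicts \eqref{exit}. So (a) fails in both cases.

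Now assume (b). Let $Y=F(f)\cup I(f)$, or let $Y=F(f)\cup A(f)$ under the additional hypotheses. We show that every point of $\C$ is enclosed by $Y$. Proposition \ref{fence} gives a fence $\Gamma\subset Y$, so $Y$ contains a barrier by Lemma \ref{barrier}. Points of $F(f)$ are enclosed because $F(f)$ is open, and points of $I(f)$ are enclosed by Lemma \ref{escaping}.

Next let $p\in\Pi$. Take a bounded open set $V_0\supset\Pi$ with $\partial V_0\subset Y$. For $n\geq1$ let $V_n$ be the component of $p$ in the complement of the closed set
$$\{z:\dist(z,J(f))\geq1/n\}\cup\bigcup_{m=0}^nf^{-m}(\partial V_0)\subset Y.$$
Then $K=\bigcap_n\overline{V_n}$ is a continuum in $J(f)$ whose forward images lie in $\overline{V_0}$. It suffices to show that $K=\{p\}$. The closure $Q$ of the orbit of $K$ is a compact forward invariant subset of $J(f)$, so it misses $\Gamma$. By Proposition \ref{shrink} we can cover $Q$ by patches $N_1,\dots,N_k$ whose pullbacks shrink uniformly and are too small to meet both $Q$ and $\Gamma$.

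For $j\leq n$, the set $f^j(K)$ meets at most one component of $f^{-(n-j)}(N_i)$. This is clear for $j=n$. It passes from $j+1$ to $j$ because the component in question lies in $W=\C\setminus\Gamma$, and because $f^j(K)$ lies in a single component of $f^{-1}(W)$, which $f$ maps homeomorphically onto $W$. Taking $j=0$ and letting $n\to\infty$, we cover $K$ by $k$ sets of arbitrarily small diameter. Since $K$ is connected, $K=\{p\}$. Thus the points of $\Pi$ and their iterated preimages are enclosed.

The Fatou components that meet $P(f)$ are unbounded, and each parabolic point is accessible from one of them. Together with (T2), this verifies the hypothesis on $P(f)$ in Lemma \ref{enclose}. By \eqref{exit}, the orbit of any remaining point accumulates at some $w\in J(f)\setminus\Pi$. Such a point is enclosed by Proposition \ref{shrink} and Lemma \ref{enclose}. Therefore $\C\setminus Y$ is zero-dimensional, which proves (a).

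For (c) we finish as in \cite[Corollary 9]{Lip}. Both $\Jm(f)$ and $\Jm(f)\cup\{\infty\}$ are zero-dimensional, the latter by (Q4). They are $G_\delta$-subsets of the sphere because $A(f)$ is $\sigma$-compact. They are nowhere locally compact because $\Jm(f)$ and $A(f)$ are both dense in $J(f)$. These properties characterize $\mathbb P$, by the Alexandroff--Urysohn theorem \cite[Theorem 1.9.8]{vM}.
\end{proof}

\begin{uc}\label{hyp}
If $f$ is hyperbolic, then $\Jr(f)$ is zero-dimensional if and only if every Fatou component is unbounded. In particular $\Jr(f)$ is zero-dimensional for every $f$ of disjoint type.
\end{uc}

\begin{proof}
Here $\Jr(f)=J(f)\setminus I(f)$, since $P(f)\subset F(f)$. Every Fatou component is eventually periodic, and preimages of unbounded components are unbounded. Apply Theorem \ref{main}.
\end{proof}

A connected set is a \textit{spider's web} if it contains the boundaries of an increasing sequence of bounded simply connected domains that exhaust $\C$.

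\begin{uc}\label{web}
Let $f$ have finite order, finitely many critical values, no finite asymptotic values, and critical points of bounded multiplicity. If the critical values lie in $I(f)$, then $\C\setminus I(f)$ is zero-dimensional and $I(f)$ is a spider's web. If they lie in $A(f)$, then $\C\setminus A(f)\simeq\mathbb P$ and $A(f)$ is a spider's web.
\end{uc}

\begin{proof}
By (Q1), $f$ is tame. It has no wandering domains \cite{EL}, and an attracting or parabolic basin would contain a singular value. So $J(f)=\C$, and Theorem \ref{main} applies. By \cite[Theorem 1.5]{Six}, each of $I(f)$ and $A(f)$ is a spider's web once it contains the boundary of a bounded open set meeting $J(f)$. Such open sets were found in the proof of Theorem \ref{main}.
\end{proof}

The spider's web conclusion for $A(f)$ was proved in \cite[Section 4]{Rem24} under two further hypotheses: that $f$ is strongly postcritically separated, and that no two rays land together. The question whether the second can be omitted was raised there.

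\begin{uc}\label{slow}
If $f\in\B$ has finite order, then $I(f)\setminus A(f)$ is zero-dimensional, and so is its union with $\infty$.
\end{uc}

\begin{proof}
For large $r$, the set $\{|f|=r\}$ contains a tail. Joining such a tail to a closed disc with $S(f)$ in its interior, we obtain a fence $\Gamma$ on which $|f|<R$ for some $R$. By Lemmas \ref{barrier} and \ref{escaping}, every escaping point is enclosed by $Y=A(f)\cup\bigcup_{m\geq0}f^{-m}(\Gamma)$, and hence by $f^{-k}(Y)$ for every $k$. The set
$$Z_k=\{z\in I(f)\setminus A(f):|f^n(z)|\geq R\text{ for all }n\geq k\}$$
misses $f^{-k}(Y)$, so it is zero-dimensional. The sets $Z_k$ are closed in $I(f)\setminus A(f)$ and cover it. Apply (Q4).
\end{proof}

Thus $\infty$ is never an explosion point for $\Jm(f_a)\cap I(f_a)$, which answers the question in \cite[Section 1]{ER}. For hyperbolic $f$, total separation was proved in \cite{ES}.

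\begin{ur}
Some restriction on growth is needed in the statements about $A(f)$. In infinite order $I(f)\setminus A(f)$ may contain curves; see \cite{RRS} and \cite[Section 4]{Rem24}.
\end{ur}

\section{The exponential family}

The only singular value of $f_a(z)=e^z+a$ is the omitted value $a$, which is not mild. If $a\in J(f_a)$, then (Q3) shows that $F(f_a)\cup I(f_a)$ contains no barrier. For escaping $a$ we will still find a barrier outside $\Jr(f_a)$. Its points may return to a bounded region, but only by passing ever closer to $a$.

\subsection{Escaping parameters}
\textit{Assume that $a\in I(f_a)$.} Write
$$f=f_a,\qquad a_k=f^k(a),\qquad x_k=\eal a_k,\qquad u_k(z)=f^k(z)-a_k.$$
Since $|a_{k+1}-a|=e^{x_k}$, we have $x_k\to+\infty$. By \cite[Theorem 6.5]{SZ}, $a$ lies on a dynamic ray or is the landing point of one that escapes uniformly. So there is a tail $\Gamma$ starting at $a$ on which $f^n\to\infty$ uniformly, and along which the real part tends to $+\infty$ while the imaginary part stays bounded.

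\begin{up}\label{strip}
There exists $C\geq1$ such that any two points $z,z'$ of a path missing $f^{-1}(\Gamma)$ satisfy
$|\imag z-\imag z'|\leq C\max\{1,-\eal z,-\eal z'\}.$
\end{up}

\begin{proof}
The set $f^{-1}(\Gamma)$ consists of the $2\pi i\mathbb Z$-translates of the curve $\log(\Gamma\setminus\{a\}-a)$, whose real part runs from $-\infty$ to $+\infty$. It suffices to show that $|\imag\zeta|\leq C_0\max\{1,-\eal\zeta\}$ on this curve. For then two points violating the claim with $C=2C_0+2\pi$ are separated by a translate. So we must show that a continuous argument of $z-a$ is $O(\log(1/|z-a|))$ as $z\to a$ along $\Gamma$.

Choose $k_0$ such that $\eal(f^k(z)-a)\geq2$ for all $z\in\Gamma$ and $k\geq k_0$. We restrict to an initial arc of $\Gamma\setminus\{a\}$ on which $u_{k_0}/u_0$ is close to $(f^{k_0})'(a)\neq0$. For $k\geq k_0$, with the principal logarithm,
$$u_k=\log(a_{k+1}-a+u_{k+1})-\log(a_{k+1}-a)=\lambda_ku_{k+1},\quad \lambda_k=\int_0^1\frac{ds}{a_{k+1}-a+su_{k+1}}.$$
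Hence $|\imag u_k|<\pi$, $|\lambda_k|\leq1/2$ and $|\arg\lambda_k|<\pi/2$. Choose continuous arguments $\theta_k$ of $u_k$ with $\theta_k=\theta_{k+1}+\arg\lambda_k$.

There exists $k(z)=O(\log(1/|z-a|))$ such that $|u_k(z)|\geq2\pi$ for all $k\geq k(z)$. For these $k$, the number $\theta_k(z)$ is within $\pi/6$ of a multiple of $\pi$. The multiple does not depend on $k$, because $\pi/2+\pi/3<\pi$. It is then locally constant in $z$, and so it is constant. Therefore $|\theta_{k_0}(z)|\leq\frac\pi2k(z)+O(1)$, as required.
\end{proof}

\begin{lemma}\label{expbarrier}
There is a barrier disjoint from $\Jr(f)$.
\end{lemma}

\begin{proof}
\textit{Step 1: The set $X$.} Fix $B\geq2$ with $(C+1)e^{-B}\leq1/4$. Let $G_n$ be the closed set of all $z$ such that either $|\eal f^n(z)|\geq n/2$, or
$$\eal f^{n-k-1}(z)\leq-n/2\quad\text{and}\quad\eal f^n(z)\geq x_k-B\quad\text{for some }0\leq k<n.$$
Put
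$$X=\bigcap_{n\geq0}\Big(G_n\cup\bigcup_{m=1}^{n+1}f^{-m}(\Gamma)\Big).$$

Suppose that $z\in X$ is radial. Then $z$ does not escape, so it lies in every $G_n$. Take $n_i\to\infty$ and a disc $D\ni w$ such that $f^{n_i}(z)\to w$ and $D$ pulls back univalently from time $n_i$ along the orbit of $z$. For large $i$, the second alternative in the definition of $G_{n_i}$ holds with bounded $k$. We may assume that $k$ is constant. Then $f^{n_i-k}(z)\to a$ and $w=a_k$. So for large $i$ the pullback of $D$ at time $n_i-k$ contains $a$. This is impossible, since $f$ omits $a$. Thus $X\cap\Jr(f)=\varnothing$.

\textit{Step 2: Long paths.} Let $K=2C+5$. Call a path \textit{$T$-long} if it has diameter at least $KT$ and contains a point with real part at least $-T$. We will find $T_0$ such that $X$ meets every $T$-long path with $T\geq T_0$. This makes $X$ a barrier. Indeed, take a path in $\{|z|\geq KT_0\}$ for which $\ell$ is large. Either it meets both halves of the real axis, and is $T_0$-long; or its greatest modulus is at least $K+1$ times its least modulus $T$, and it is $T$-long.

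Let $\gamma$ be a path missing $X$, and consider the following property of $(\gamma,n,T)$:
\begin{equation}\label{state}
\gamma\subset\bigcap_{j<n}G_j,\qquad f^n\gamma\text{ is }T\text{-long},\qquad T\geq n+T_0.
\end{equation}
We show that \eqref{state} for $(\gamma,n,T)$ implies \eqref{state} for some $(\gamma',n',T')$, where $\gamma'$ is a subpath of $\gamma$, $n<n'\leq n+T$ and $T'\geq3T$. Repeating this from $n=0$ gives a point of $\gamma$ in every $G_n$, and hence in $X$, a contradiction. Below, $T_0$ is as large as needed. Since $\gamma$ misses $X$,
\begin{equation}\label{ahead}
\parbox{.85\textwidth}{if a subpath $\gamma'$ lies in $G_j$ for all $j<m$, then Proposition \ref{strip} applies to $f^m\gamma'$.}
\end{equation}

Suppose first that $\eal f^n>-2T$ on $\gamma$. By \eqref{ahead}, the imaginary part of $f^n\gamma$ varies by at most $2CT$, so its real part varies by at least $5T$. Hence for some $v\geq2T$ there is a subpath $\gamma'$ such that $f^n\gamma'$ crosses $\{v\leq\eal z\leq v+T\}$. Then $\gamma'\subset G_n$, and $f^{n+1}\gamma'$ has points at distances $e^v$ and $e^{v+T}$ from $a$. So it is $2e^v$-long, and we are done.

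We may therefore assume that $f^n\gamma$ crosses $\{-2T\leq\eal z\leq-T\}$, so that $\gamma\subset G_n$. Put $\beta=f^{n+1}\gamma$, and call $t=-\log|z-a|$ the \textit{depth} of $z\in\beta$. The depth ranges over $[T,2T]$. If $j<T$ and $\eal u_j\geq-B$ at a point of $\beta$, then the corresponding point of $\gamma$ lies in $G_{n+1+j}$. So it suffices to find $k\leq T-1$ and a subpath $\beta'$ of $\beta$ such that
\begin{equation}\label{goal}
\eal u_j\geq-B\text{ on }\beta'\text{ for }j<k,\quad\text{and}\quad f^k\beta'\text{ is }T'\text{-long for some }T'\geq3T.
\end{equation}

\textit{Step 3: Following the orbit of $a$.} Let $s_k=x_0+\dots+x_{k-1}$. Since $x_k\to\infty$, there exists $c\geq8$ with $\sum_{j<k}e^{s_j}\leq\frac c8e^{s_{k-1}}$ for all $k\geq1$. Put $\sigma_k=s_k+\log c$. At a point of depth $t\geq\sigma_{k-1}$,
\begin{equation}\label{dist}
|u_j|\leq1\ \text{ for }j<k,\qquad\text{and}\qquad\frac1{2c}\,e^{\sigma_k-t}\leq|u_k|\leq\frac2c\,e^{\sigma_k-t}.
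\end{equation}
To see this, use $|u_{j+1}|=e^{x_j}|e^{u_j}-1|$ and the bounds $e^{-2|u|}\leq|e^u-1|/|u|\leq e^{2|u|}$ for $|u|\leq1$. If $i\leq k$ and $|u_j|\leq2e^{s_j-t}$ for all $j<i$, then $\sum_{j<i}|u_j|\leq1/4$. Hence $|u_i|$ is within a factor $2$ of $e^{s_i-t}$, and \eqref{dist} follows by induction.

The points $\sigma_k$ cut $[T,2T]$ into intervals. The indices $k$ involved are large, and they are at most $T-1$ because $\sigma_k/k\to\infty$.

\textit{Step 4: One interval is long.} Suppose that $[t,t+\sqrt T]\subset[T,2T]\cap[\sigma_{k-1},\sigma_k]$. Let $\beta'$ be a subpath whose depth ranges over exactly $[t,t+\sqrt T]$, and let $\rho=\frac1ce^{\sigma_k-t-\sqrt T}\geq\frac1c$. By \eqref{dist}, $f^k\beta'$ has one point within $2\rho$ of $a_k$ and another at distance at least $\rho e^{\sqrt T}/2$ from $a_k$. So \eqref{goal} holds with $T'=\rho e^{\sqrt T}/(4K)$.

\textit{Step 5: All intervals are short.} In the remaining case, let $\sigma_p<\dots<\sigma_q$ be the points of the sequence in $[T,2T]$. Then $\sigma_p<T+\sqrt T$, $q-p\geq\sqrt T-2$, and
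\begin{equation}\label{short}
1\leq x_k=\sigma_{k+1}-\sigma_k<\sqrt T\qquad(p\leq k<q).
\end{equation}
Let $\beta'$ be a subpath, suitably oriented, that starts at depth $2T$, ends at depth $\sigma_p$, and stays between these depths. By \eqref{dist}, $|u_j|\leq1$ on all of $\beta'$ for $j\leq p$, and at its starting point for $j\leq q$. Also $f^p\beta'$ has diameter at least $1/(4c)$.

For $p\leq k\leq q$, let $\beta_k$ be the largest initial subpath of $\beta'$ on which $\eal u_j\geq-B$ for all $j\leq k$. Call $k$ a \textit{cut} if $\eal u_k=-B$ somewhere on $\beta_k$. We claim that if $k<q$ is a cut, then $x_{k+1}\geq2x_k$ and $k+1$ is a cut.

Indeed, $f^{k+1}\beta_k$ then starts within $1$ of $a_{k+1}$ and contains a point $v$ with $|v-a|=e^{x_k-B}$. By \eqref{ahead},
$$|\imag(a_{k+1}-a)|\leq(C+1)e^{x_k-B}+C(1+|a|)+1\leq\tfrac12e^{x_k}.$$
Since $|a_{k+1}-a|=e^{x_k}$ and $x_{k+1}>\eal a$, we get $\eal(a_{k+1}-a)\geq\frac{\sqrt3}2e^{x_k}$. Hence $x_{k+1}\geq2x_k$ and $\eal(v-a_{k+1})<-B$, which proves the claim.

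Let $m=\lfloor\sqrt T/3\rfloor$. A cut $k\leq p+m$ would give $x_{q-1}\geq2^m$, contrary to \eqref{short}. So $\beta_{p+m}=\beta'$. For $p\leq k\leq p+m$, the path $f^k\beta'$ therefore lies in the half-plane $\eal(z-a)\geq2$, where the branches of $f^{-1}$ contract distances by a factor of at least $2$. Thus $f^{p+m}\beta'$ has diameter at least $2^m/(4c)$, and it lies in the right half-plane. So \eqref{goal} holds with $k=p+m$ and $T'=2^m/(4cK)$.
\end{proof}

\begin{ut}\label{esc}
If $a\in I(f_a)$, then $\Jr(f_a)$ and $\Jr(f_a)\cup\{\infty\}$ are zero-dimensional.
\end{ut}

\begin{proof}
The set $Y=\C\setminus\Jr(f_a)$ is backward invariant, and it contains a barrier by Lemma \ref{expbarrier}. By Lemma \ref{escaping}, all escaping points are enclosed by $Y$. By (Q1), each point of $P(f_a)=\{a_k:k\geq0\}$ is the starting point of a tail in $I(f_a)$. So Lemma \ref{enclose} applies to every radial point. The statement about $\infty$ follows from (Q4).
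\end{proof}

\subsection{Other parameters}
The \textit{bifurcation locus} is the closed set of parameters near which the functions $a\mapsto f_a^n(a)$ do not form a normal family. It contains every parameter whose singular orbit lands on a repelling cycle, and escaping parameters are dense in it; see \cite{RS}. The last theorem shows that Theorem \ref{esc} does not extend to most of this locus.

\begin{ut}\label{one}
The set $\Jr(f_a)$ is one-dimensional if $a\in J(f_a)$ has a bounded orbit, and also for a residual set of parameters in the bifurcation locus.
\end{ut}

\begin{proof}
Orbits in $F(f_a)$ are bounded \cite{EL}, so $BU(f_a)\subset J(f_a)$. If $P(f_a)\subset D_R$, then the orbit of a point of $BU(f_a)$ leaves some disc $D_{R'}\supset D_R$ infinitely often. So it has a finite accumulation point outside $P(f_a)$, and the point is radial. The first claim now follows from (Q3) and (Q4).

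For the second claim we refine Sixsmith's proof of (Q3). A compact set \textit{surrounds} $a$ if $a$ lies in a bounded component of its complement. For $T>0$ let $\Sigma_T$ be the segment $[-T,-T+2\pi i]$. Suppose that $Q$ is compact, that $V$ is bounded and open with $\partial V\subset Q$, and that $f_a^n(V)\supset\Sigma_T$. Then
\begin{equation}\label{loop}
f_a\big(f_a^n(Q)\cap\{\eal z\leq-T\}\big)\ \text{ lies in $D(a,1)$ and surrounds }a.
\end{equation}
Indeed, part of any path from $a$ to $\infty$ lifts to a path from $\Sigma_T$ to $\infty$ in $\{\eal z\leq-T\}$, and the lift meets $\partial f_a^n(V)\subset f_a^n(Q)$.

It suffices to work in a small closed parameter disc $\Delta$ on which a repelling cycle of period at least $3$ moves holomorphically. Let $\mathcal M$ be the set of $a\in\Delta$ whose orbit lands on this cycle. By Montel's theorem, $\mathcal M$ is dense in the part of the bifurcation locus interior to $\Delta$.

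Given $\delta>0$, call $z$ \textit{good} for $a$ if, for some $m\geq1$, we have $|f_a^m(z)|<1/\delta$ and the closed disc of radius $\delta$ about $f_a^m(z)$ pulls back univalently along the orbit into $D(z,1)$. This condition is open in $(a,z)$ and $2\pi i$-periodic in $z$. We can fix $\delta$, depending only on $\Delta$, so that for each $a\in\mathcal M$ all points with sufficiently negative real part are good. To see this, take a linearizing coordinate $u\in D_1$ at a point of the cycle, depending holomorphically on $a$, with multiplier $\lambda$. For $a\in\mathcal M$, a fixed iterate of $z$ has a coordinate $u$ asymptotic to a non-zero multiple of $e^z$ as $\eal z\to-\infty$. So $D(u,|u|/4)$ pulls back univalently into $D(z,1)$. Now iterate this disc until its center has modulus between $1/(2|\lambda|)$ and $1/2$.

Let $\mathcal O_N$ be the set of $a\in\Delta$ for which there exist $n$ and $T'>T\geq N$ such that
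\begin{enumerate}[label=(\roman*)]
\item $f_a^n(D(a,1/N))\supset\Sigma_T$, and $|f_a^n|<T'$ on $\overline{D(a,1)}$;
\item $|f_a^j(a)|<T-1$ for all $j\leq N+n$; and
\item every $z$ with $-T'\leq\eal z\leq-T$ is good.
\end{enumerate}
This set is open in $\Delta$. It contains $\mathcal M$: choose first $T$, then $n$, then $T'$. So $\bigcap_N\mathcal O_N$ is residual in the part of the bifurcation locus interior to $\Delta$.

Let $a\in\bigcap_N\mathcal O_N$, and let $V$ be a bounded open set meeting $J(f_a)$. By the blowing-up property and \eqref{loop}, there are $n_0$ and a compact $Q_0\subset\partial V$ such that $f_a^{n_0}(Q_0)$ lies in $D(a,1)$ and surrounds $a$. Given such $n_i$ and $Q_i$, choose $N\geq n_i$ so that $D(a,1/N)$ misses $f_a^{n_i}(Q_i)$. Take $n,T,T'$ as above, and put
$$Q_{i+1}=\{z\in Q_i:\eal f_a^{n_i+n}(z)\leq-T\},\qquad n_{i+1}=n_i+n+1.$$
By (i) and \eqref{loop} the construction continues. For $z\in Q_{i+1}$, the point $z'=f_a^{n_i+n}(z)$ is good, by (i) and (iii). By (ii), $D(z',1)$ contains no singular value of $f_a^{n_i+n}$, so it pulls back univalently to $z$. A point of $\bigcap_iQ_i$ has an unbounded orbit, so it lies in $J(f_a)$, and we have just seen that it is radial. Thus $\partial V$ meets $\Jr(f_a)$ for every such $V$, and $\Jr(f_a)$ is not zero-dimensional.
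\end{proof}

\end{document}
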